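\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\imp}{\mathsf{imp}}
\newcommand{\lev}{\mathsf{level}}
\newcommand{\ch}{\mathsf{charge}}
\newcommand{\cut}{\mathsf{cut}}

\title{A short proof of the $\phi n^{O(\sqrt{\log n})}$ smoothed bound\\
for local Max-Cut and binary Max-CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, Guo,
Vlatakis-Gkaragkounis, Yannakakis and Zhang that, on any $n$-node graph with
independent edge weights in $[-1,1]$ of density at most $\phi$, every execution
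of the FLIP algorithm for local Max-Cut stops within $\phi n^{O(\sqrt{\log n})}$
steps with high probability. One charging inequality and one double count replace
the case analysis and the subsequence construction of the original proof. The
bound for binary Maximum Constraint Satisfaction Problems follows by a change of
variables.
\end{abstract}

\section{Introduction}

The \emph{FLIP} algorithm is the basic local search method for Max-Cut. It
maintains a partition of the nodes of an edge-weighted graph into two sides, and
in each step it moves one node across so that the weight of the cut strictly
increases. When no such move is left, it has found a \emph{local max-cut}. This
can take exponentially many steps \cite{SY}. Smoothed analysis \cite{ST} asks
whether such slow executions survive a random perturbation of the weights. In the
standard model the graph is arbitrary, and the weights are independent random
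variables in $[-1,1]$ whose densities are at most $\phi$.

For graphs with $n$ nodes, Etscheid and R\"oglin \cite{ER} bounded the number of
steps by $\phi n^{O(\log n)}$. Chen, Guo, Vlatakis-Gkaragkounis, Yannakakis and
Zhang \cite{CGVYZ} lowered this to $\phi n^{O(\sqrt{\log n})}$. Better bounds are
known for complete graphs \cite{ABPW,BCC}, for graphs of logarithmic degree
\cite{ET,GGM}, and for graphs of small arboricity \cite{Sch}. For general graphs
we know of no better bound than that of \cite{CGVYZ}, and of no other proof of it.

\subsection{Our results}

We give a simpler proof of the main theorem of \cite{CGVYZ}.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a graph with $n\ge2$ nodes whose edge weights are independent
random variables in $[-1,1]$, each with density at most $\phi$. With probability
at least $1-1/n$, every execution of FLIP, from every initial partition and under
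every pivoting rule, has at most $\phi n^{O(\sqrt{\log n})}$ steps.
\end{theorem}

We also recover their extension to binary Max-CSP and to the Binary Function
Optimization Problem (BFOP), both defined in Section~\ref{sec:csp}.

\begin{theorem}\label{thm:csp}
Consider an instance of binary Max-CSP or BFOP with $n\ge2$ variables and $M$
constraints or functions, whose weights are independent random variables in
$[-1,1]$, each with density at most $\phi$. With probability at least $1-1/n$,
every execution of FLIP has at most $\phi Mn^{O(\sqrt{\log n})}$ steps.
\end{theorem}

\subsection{The rank-based approach}

We work in the framework of \cite{ER}. The aim is to show that any $\Theta(n)$
consecutive steps gain more than some $\eps$ in total. Two successive moves of the
same node form an \emph{arc}, and their combined gain is an integer linear form in
the weights. If the forms of a set of arcs have rank $r$, then they all take
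values in $(0,\eps]$ with probability at most $(\phi\eps)^r$. A union bound
therefore succeeds with $1/\eps=\phi n^{O(K)}$, provided that every sequence of
moves contains arcs of some rank $r\ge1$ whose forms can be described in
$O(Kr\log n)$ bits.

In \cite{ER} the description is a contiguous piece of the sequence, and
$K=O(\log n)$. Chen et al.\ \cite{CGVYZ} showed that contiguous pieces can do no
better, and reached $K=O(\sqrt{\log n})$ with non-contiguous subsequences. Their
proof sorts the arcs into chunks and groups, classifies them as good, bad or
dual-bad and as having long or short radius, and then treats five cases. The last
case needs a procedure that deletes moves while preserving the chosen forms.

\subsection{A simpler rank lemma}

We make two changes. First, we do not build a subsequence. We describe a set $Q$
of arcs by a list of \emph{stays}, which are records of the form ``node $v$ is on
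side $x$ from time $i$ to time $j$''. An arc is itself a stay, and its form can be
read off from the stays of neighboring nodes that cross it. So the set $N(Q)$,
consisting of $Q$ and all stays that cross it, is always a valid description. Our
Main Lemma says that some $Q$ has rank greater than $|N(Q)|/K$, where
$K=O(\sqrt{\log n})$.

Second, we sum over all dyadic intervals of time instead of searching for a
favorable one. Suppose that the lemma fails for some $K$. Then the arcs inside any
dyadic interval have small rank. Each interval \emph{charges} a number of stays
that is at most proportional to this rank, so an average stay is charged
$O((\log n)/K)$ times. The key observation is that if two stays cross, then one of
them is charged at every dyadic scale between their own two scales. Now group the
lightly charged arcs by the smallest dyadic interval that contains them. The ranks
of the groups add up to $\Omega(n)$. There are $O(n)$ stays, and by the key
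observation an average one appears in the descriptions of only $O(1+(\log n)/K)$
groups. Hence $K=O(1+(\log n)/K)$, that is, $K=O(\sqrt{\log n})$.

Several ingredients are borrowed. Arcs, their rank, and
Lemmas~\ref{lem:prob} and~\ref{lem:distinct} come from \cite{ER}; we include
proofs. From \cite{CGVYZ} we take the plan of describing only part of the
sequence, the sorting of arcs by scale, the notion of crossing (there called
overlap), and the use of a neighbor that moves only once as a witness of linear
independence. What is new is the description by stays, the charging inequality
(Lemma~\ref{lem:cross}), and the double count.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} defines stays and arcs. Section~\ref{sec:theorem} derives
Theorem~\ref{thm:main} from the Main Lemma, which is proved in
Section~\ref{sec:lemma}. Section~\ref{sec:csp} proves Theorem~\ref{thm:csp}, and
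Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:prelim}

Write $[k]=\{1,\dots,k\}$. Throughout, $G=(V,E)$ is a fixed graph with $n$ nodes,
and
\[
m=2^h\ \text{ is the power of two with }\ 4n\le m<8n,\qquad K=40\sqrt h .
\]
A \emph{configuration} is a map $\gamma:V\to\{-1,1\}$. Under weights
$X\in\mathbb R^E$, its cut has weight
$\cut_X(\gamma)=\frac12\sum_{uv\in E}X_{uv}\,(1-\gamma(u)\gamma(v))$.
A \emph{run} is a sequence of configurations $\gamma_0,\dots,\gamma_m$ in which
each $\gamma_t$ differs from $\gamma_{t-1}$ at exactly one node. We say that this
node \emph{moves} at time $t$.

\begin{definition}[Stays and arcs]
Fix a run. For each node $v$, list in increasing order the number $0$, the times
at which $v$ moves, and the number $m+1$. Any two consecutive entries $i<j$ of the
list give a \emph{stay}: the tuple $(v,x,i,j)$ with \emph{node} $v$, \emph{side}
$x=\gamma_i(v)$ and \emph{endpoints} $i,j$. A stay is an \emph{arc} if both of its
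endpoints are in $[m]$.
\end{definition}

A run has exactly $m+n$ stays, and at least $m-n$ of them are arcs. Each time in
$[m]$ is an endpoint of exactly two stays.

The \emph{improvement vector} $\imp(\alpha)\in\mathbb Z^E$ of an arc
$\alpha=(v,x,i,j)$ has the entry
\[
\imp(\alpha)_{uv}=x\,\big(\gamma_j(u)-\gamma_i(u)\big)
\]
at each edge $uv$ incident to $v$, and is zero elsewhere. A move of $v$ at time
$t$ changes the cut weight by $\gamma_{t-1}(v)\sum_{u:\,uv\in E}X_{uv}\gamma_t(u)$.
Since $\gamma_{i-1}(v)=-x$ and $\gamma_{j-1}(v)=x$, the moves at times $i$ and $j$
together gain $\langle\imp(\alpha),X\rangle$. A run is \emph{$\eps$-improving} if
$\langle\imp(\alpha),X\rangle\in(0,\eps]$ for every arc $\alpha$. Such a run is
\emph{nontrivial}, meaning that $\imp(\alpha)\neq0$ for every arc $\alpha$. For a
set $Q$ of arcs, $\rank(Q)$ is the dimension of the span of their improvement
vectors.

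\begin{definition}[Crossing]
Two stays $(v,x,i,j)$ and $(u,y,k,\ell)$ \emph{cross} if $uv\in E$ and either
$k<i<\ell<j$ or $i<k<j<\ell$. For a set $Q$ of arcs, $N(Q)$ consists of the arcs
in $Q$ and all stays that cross at least one of them.
\end{definition}

\begin{lemma}\label{lem:decode}
The two sets of tuples $Q$ and $N(Q)$ determine $\imp(\alpha)$ for every
$\alpha\in Q$, with no further knowledge of the run.
\end{lemma}

\begin{proof}
Let $\alpha=(v,x,i,j)\in Q$ and $uv\in E$. If $u$ does not move between times $i$
and $j$, then no stay of $u$ crosses $\alpha$, and $\imp(\alpha)_{uv}=0$.
Otherwise exactly two stays of $u$ cross $\alpha$. Both are in $N(Q)$, the earlier
one has side $\gamma_i(u)$, and the later one has side $\gamma_j(u)$.
\end{proof}

\begin{lemma}[\cite{ER}]\label{lem:prob}
Let the coordinates of $X\in\mathbb R^E$ be independent, with densities at most
$\phi$, and let $a_1,\dots,a_r\in\mathbb Z^E$ be linearly independent. The
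probability that $\langle a_i,X\rangle\in(0,\eps]$ for all $i\in[r]$ is at most
$(\phi\eps)^r$.
\end{lemma}

\begin{proof}
Choose $r$ coordinates on which $a_1,\dots,a_r$ form an invertible integer matrix
$A$, and condition on the other coordinates of $X$. The chosen coordinates have
joint density at most $\phi^r$, and they must fall in a set of volume
$\eps^r/|\det A|\le\eps^r$.
\end{proof}

\section{Main Lemma and the Proof of Theorem~\ref{thm:main}}\label{sec:theorem}

The following deterministic statement is proved in Section~\ref{sec:lemma}.

\begin{lemma}[Main Lemma]\label{lem:main}
Every nontrivial run has a set $Q$ of arcs with $\rank(Q)>|N(Q)|/K$.
\end{lemma}

\begin{lemma}\label{lem:union}
Let the coordinates of $X\in\mathbb R^E$ be independent, with densities at most
$\phi$, and let $\eps=m^{-4K}/\phi$. With probability at least $1-1/n$, no run is
$\eps$-improving.
\end{lemma}

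\begin{proof}
Call $(Q,R)$ a \emph{certificate} if, in some run, $Q$ is a set of arcs with
$R=N(Q)$ and $\rank(Q)>|R|/K$. In particular $\emptyset\ne Q\subseteq R$. The
family of certificates does not depend on $X$, and by Lemma~\ref{lem:decode} each
certificate determines the vectors $\imp(\alpha)$, $\alpha\in Q$. If some run is
$\eps$-improving, then by Lemma~\ref{lem:main} some certificate satisfies
\begin{equation}\label{eq:small}
\langle\imp(\alpha),X\rangle\in(0,\eps]\qquad\text{for all }\alpha\in Q.
\end{equation}
At most $2n\binom{m+2}{2}\le m^3/2$ tuples can occur as stays, so at most
$(m^3/2)^k\,2^k=m^{3k}$ certificates have $|R|=k$. By Lemma~\ref{lem:prob}, each
of them satisfies \eqref{eq:small} with probability at most
$(\phi\eps)^{k/K}=m^{-4k}$. The total probability is at most
$\sum_{k\ge1}m^{-k}\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the event of Lemma~\ref{lem:union} holds. Any $m$ consecutive steps
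of FLIP form a run in which every move has positive gain. This run is not
$\eps$-improving, so one of its arcs gains more than $\eps$, and hence so does the
whole run. The weights of two cuts differ by at most $n^2$. Thus every execution
has at most $m(n^2/\eps+1)=m(\phi n^2m^{4K}+1)$ steps. This is
$\phi n^{O(\sqrt{\log n})}$, because $m<8n$ and a density on $[-1,1]$ forces
$\phi\ge1/2$.
\end{proof}

\section{Proof of the Main Lemma}\label{sec:lemma}

Fix a nontrivial run, and assume for a contradiction that
\begin{equation}\label{eq:assume}
\rank(Q)\le|N(Q)|/K\qquad\text{for every set $Q$ of arcs.}
\end{equation}

\subsection{Blocks and charges}

For each $s\in[h]$, partition $[m]$ into intervals of $2^s$ consecutive times,
called the \emph{blocks of level $s$}. A stay \emph{lies in} a block if both of
its endpoints belong to the block. For an arc $\alpha$, let $\lev(\alpha)$ be the
level of the smallest block in which it lies. For every other stay, put
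$\lev(\alpha)=h+1$. As the blocks are nested, a stay $\alpha$ lies in a block of
level $s\in[h]$ exactly when $s\ge\lev(\alpha)$.

\begin{definition}[Charges]
A block $J$ \emph{charges} a stay $\alpha$ with node $v$ if either
\begin{enumerate}
\item[(a)] exactly one endpoint of $\alpha$ is in $J$, and $v$ moves at least
twice in $J$; or
\item[(b)] $\alpha$ lies in $J$, and some neighbor of $v$ moves exactly once in
$J$, this move being between the endpoints of $\alpha$.
\end{enumerate}
We write $\ch(\alpha)$ for the number of blocks that charge $\alpha$.
\end{definition}

\subsection{Basic lemmas}

\begin{lemma}\label{lem:cross}
If two stays $\alpha$ and $\beta$ cross, then
$|\lev(\alpha)-\lev(\beta)|\le\ch(\alpha)+\ch(\beta)$.
\end{lemma}

\begin{proof}
We may assume that $\lev(\beta)<\lev(\alpha)$. Take any $s$ with
$\lev(\beta)\le s<\lev(\alpha)$, and let $J$ be the block of level $s$ in which
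$\beta$ lies. One endpoint of $\alpha$ is between the endpoints of $\beta$, and so
belongs to $J$. The other does not, since $s<\lev(\alpha)$. If the node of
$\alpha$ moves at least twice in $J$, then $J$ charges $\alpha$ by (a). Otherwise
$J$ charges $\beta$ by (b). So each such $s$ contributes a charge.
\end{proof}

\begin{lemma}[\cite{ER}]\label{lem:distinct}
If the arcs in $Q$ have distinct nodes, then $|Q|\le2\,\rank(Q)$.
\end{lemma}

\begin{proof}
In the matrix with columns $\imp(\alpha)$, $\alpha\in Q$, choose $\rank(Q)$ rows
that span the row space. Every column is nonzero, so it has a nonzero entry in a
chosen row. The row of an edge $uv$ has at most two nonzero entries, one from an
arc of $u$ and one from an arc of $v$.
\end{proof}

\begin{lemma}\label{lem:total}
The sum of $\ch(\alpha)$ over all stays $\alpha$ is at most $m\sqrt h/4$.
\end{lemma}

\begin{proof}
Fix a block $J$, let $A$ be the set of arcs that lie in $J$, and put
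$r=\rank(A)$. Every stay in $N(A)$ has an endpoint in $J$. Hence
$|N(A)|\le2|J|$, and $r\le2|J|/K$ by \eqref{eq:assume}.

A node that moves at least twice in $J$ has an arc in $A$, so by
Lemma~\ref{lem:distinct} there are at most $2r$ such nodes. Each has two stays
with exactly one endpoint in $J$. Thus $J$ charges at most $4r$ stays by (a).

Suppose that $J$ charges an arc $\alpha$ of $v$ by (b), because of a neighbor $u$.
Then $\imp(\alpha)_{uv}\ne0$. The vectors of all other arcs in $A$ vanish at $uv$,
because $u$ has no arc in $A$ and does not move during any other arc of $v$ in
$A$. So the arcs that $J$ charges by (b) have linearly independent vectors, and
there are at most $r$ of them.

Altogether $J$ charges at most $5r\le10|J|/K$ stays. The sizes of all blocks add
up to $mh$, so the total charge is at most $10mh/K=m\sqrt h/4$.
\end{proof}

\subsection{The double count}

Call an arc $\alpha$ \emph{light} if $\ch(\alpha)\le\sqrt h$. There are at least
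$m-n\ge3m/4$ arcs, and by Lemma~\ref{lem:total} at most $m/4$ of them are not
light. So at least $m/2$ arcs are light.

For each block $J$, let $Q_J$ be the set of light arcs whose smallest block is
$J$. These sets partition the light arcs. An arc in $Q_J$ has one endpoint in each
half of $J$, and a node has at most one such arc. Lemma~\ref{lem:distinct} and
\eqref{eq:assume} therefore give
\begin{equation}\label{eq:lower}
\sum_J|N(Q_J)|\ \ge\ K\sum_J\rank(Q_J)\ \ge\ \frac K2\sum_J|Q_J|
\ \ge\ \frac{Km}{4}\ =\ 10\,m\sqrt h .
\end{equation}

Now fix a stay $\beta$, and suppose that $\beta\in N(Q_J)$ for a block $J$ of
level $s$. Then $\beta$ equals or crosses a light arc of level $s$ that lies in
$J$. So $J$ contains an endpoint of $\beta$, and by Lemma~\ref{lem:cross},
\[
|s-\lev(\beta)|\le\sqrt h+\ch(\beta).
\]
This leaves at most $2\sqrt h+2\,\ch(\beta)+1\le3\sqrt h+2\,\ch(\beta)$ choices of
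$s$, and at most two choices of $J$ for each. Summing over the $m+n\le5m/4$ stays
and using Lemma~\ref{lem:total}, we get
\[
\sum_J|N(Q_J)|\ \le\ \sum_\beta\big(6\sqrt h+4\,\ch(\beta)\big)
\ \le\ 7.5\,m\sqrt h+m\sqrt h\ <\ 10\,m\sqrt h .
\]
This contradicts \eqref{eq:lower} and proves Lemma~\ref{lem:main}.\qed

\section{Binary Max-CSP and Function problems}\label{sec:csp}

An instance of BFOP has a set $V$ of $n$ two-valued variables, whose values we
write as $\pm1$, and functions $g_1,\dots,g_M$ with weights $w_1,\dots,w_M$. Each
$g_c$ depends on at most two variables and takes values in $\{0,1,\dots,q\}$,
where $q=n^{O(1)}$. The objective is $\sum_cw_c\,g_c(\gamma)$, and a step of FLIP
changes one variable so that the objective strictly increases. Binary Max-CSP is
the case $q=1$.

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
A function of one variable is affine in $\gamma$. A function $g_c$ of two distinct
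variables $u,v$ is an affine function plus $\kappa_c\,\gamma(u)\gamma(v)/4$, where
\[
\kappa_c=g_c(1,1)+g_c(-1,-1)-g_c(1,-1)-g_c(-1,1)\in\mathbb Z .
\]
(The functions with $\kappa_c\neq0$ are the nonseparable ones of \cite{CGVYZ}.)
Let $G$ be the graph on $V$ in which $uv$ is an edge if some function of $u$ and
$v$ has $\kappa_c\ne0$. Put $X_{uv}=-\frac12\sum_c\kappa_cw_c$, where the sum is
over the functions of $u$ and $v$. The $X_{uv}$ are independent, since they
involve disjoint sets of weights. Each has density at most $2\phi$, as one sees by
conditioning on all weights except one with $\kappa_c\neq0$.

The objective equals $\cut_X(\gamma)$ plus an affine function of $\gamma$. The two
moves of an arc $\alpha$ change the affine part by opposite amounts, so together
they still gain $\langle\imp(\alpha),X\rangle$. Lemma~\ref{lem:union} assumes
nothing about the range of $X$, so it applies with $2\phi$ in place of $\phi$. As
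in the proof of Theorem~\ref{thm:main}, with probability at least $1-1/n$, any $m$
consecutive steps of FLIP gain more than $m^{-4K}/(2\phi)$. Two values of the
objective differ by at most $qM$. Hence every execution has at most
$m(2\phi qMm^{4K}+1)=\phi Mn^{O(\sqrt{\log n})}$ steps.
\end{proof}

\section{Conclusions}\label{sec:end}

We have proved the smoothed bounds of \cite{CGVYZ} for local Max-Cut and binary
Max-CSP from first principles. The square root in the exponent arises because
assumption \eqref{eq:assume} is used twice, once for all the arcs in a block and
once for the light arcs that straddle its midpoint. Each use gains a factor of
$K$, against the $h=\Theta(\log n)$ levels. We do not know whether
Lemma~\ref{lem:main} holds with $K=o(\sqrt{\log n})$. By the argument of
Section~\ref{sec:theorem}, any $K\ge1$ for which it holds gives the bound
$\phi n^{O(K)}$. To our knowledge, it remains open whether FLIP has polynomial
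smoothed complexity on all graphs.

\end{document}
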